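\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title[Groundstates of critical Choquard equations]
{A short proof of the existence of groundstates for critical Choquard equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Ma obtained positive, radially nonincreasing groundstates of
\[
-\Delta u+u=\mu(I_\alpha\ast|u|^p)|u|^{p-2}u+\lambda|u|^{q-2}u
\quad\text{in }\R^N
\]
when one of the exponents $p,q$ is critical. We prove their three theorems on
this problem, over the full range of parameters, by one direct minimization.
The proof needs no regularity theory, Poho\v{z}aev identity, subcritical
approximation or Palais--Smale sequence, and a single energy estimate covers
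all dimensions $N\ge3$. We also show that a fourth statement in their preprint,
in which both exponents are critical, is false for $N=3$, $\alpha=2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the Choquard equation with a local perturbation
\begin{equation}\label{eq}
-\Delta u+u=\mu(I_\alpha\ast|u|^p)|u|^{p-2}u+\lambda|u|^{q-2}u
\quad\text{in }\R^N.
\end{equation}
Here $N\ge3$, $\alpha\in(0,N)$, $\lambda,\mu>0$, the kernel
$I_\alpha(x)=\frac{\Gamma((N-\alpha)/2)}{\Gamma(\alpha/2)\pi^{N/2}2^\alpha}
|x|^{\alpha-N}$ is the Riesz potential, and
\[
\underline p:=\frac{N+\alpha}{N}\le p\le\bar p:=\frac{N+\alpha}{N-2},
\qquad 2<q\le2^*:=\frac{2N}{N-2}.
\]
By a solution we mean a critical point in $H^1(\R^N)$ of
\[
J(u)=\frac12\int_{\R^N}\bigl(|\nabla u|^2+u^2\bigr)
-\frac{\mu}{2p}D(u)-\frac\lambda qQ(u),
\]
where $D(u)=\int_{\R^N}(I_\alpha\ast|u|^p)|u|^p$ and $Q(u)=\int_{\R^N}|u|^q$.
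A \emph{groundstate} is a nontrivial solution that minimizes $J$ among all
nontrivial solutions, radial or not.

For $p=\underline p$, $p=\bar p$ or $q=2^*$, equation \eqref{eq} is a nonlocal
counterpart of the problem of Brezis and Nirenberg \cite{BN}. Ao \cite{Ao}
found a nontrivial radial solution for $p=\bar p$ when $N\ge5$, $2<q<2^*$ or
$N=4$, $3<q<4$. He applied Ekeland's principle on the Nehari manifold. For
$p=\underline p$, Van Schaftingen and Xia \cite{VSX} obtained groundstates by
the mountain pass theorem, for a class of perturbations that contains the
powers $2<q<2+\frac4N$. Seok \cite{Seok} treated $q=2^*$ with $\alpha$ small.
Li and Ma \cite[Theorems 1.1--1.3]{LM} then established the three theorems
below, the first of which is their principal result. Our purpose is to give a
simpler proof of all three.

\begin{theorem}\label{t1}
Let $p=\bar p$, $2<q<2^*$ and $\mu=1$. Equation \eqref{eq} has a positive,
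radially symmetric and radially nonincreasing groundstate

(1) for every $\lambda>0$, if $N\ge4$;

(2) for every $\lambda>0$, if $N=3$ and $q>4$;

(3) for every sufficiently large $\lambda$, if $N=3$ and $q\le4$.
\end{theorem}

\begin{theorem}\label{t2}
Let $p=\underline p$, $2<q<2^*$ and $\mu=1$. Such a groundstate exists

(1) for every $\lambda>0$, if $q<2+\frac4N$;

(2) for every sufficiently large $\lambda$, if $q\ge2+\frac4N$.
\end{theorem}

\begin{theorem}\label{t3}
Let $q=2^*$, $\underline p<p<\bar p$ and $\lambda=1$. Such a groundstate exists

(1) for every $\mu>0$, if $N\ge4$ and $p>1+\frac{\alpha}{N-2}$;

(2) for every $\mu>0$, if $N=3$ and $p>2+\alpha$;

(3) for every sufficiently large $\mu$ in the remaining cases.
\end{theorem}

\textbf{Remark 1.} Ma \cite{Ma} showed that the largeness assumption cannot be
dropped from Theorem \ref{t1}(3), nor from Theorem \ref{t3}(3) when $N\ge4$.

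\smallskip

The arXiv version of \cite{LM} also asserts, as its Theorem 1.4, that for
$p=\underline p$ and $q=2^*$ such a groundstate exists whenever $\lambda$ and
$\mu$ exceed two fixed constants. We do not reprove that assertion, because it
is false in general: fix $\lambda$ and let $\mu\to\infty$ in the next result.

\begin{theorem}\label{t4}
Let $N=3$, $\alpha=2$, $p=\underline p$ and $q=2^*$. There is $\kappa>0$ such
that \eqref{eq} has no positive, radially symmetric and radially nonincreasing
solution when $0<\lambda<\kappa\mu^3$.
\end{theorem}

\textbf{Remark 2.} The gap is in \cite[Lemma 3.16]{LM}, where certain dilation
parameters are claimed to be bounded away from zero uniformly in $\lambda$ and
$\mu$. It does not affect the other three theorems.

\smallskip

We now describe the method. The proof in \cite{LM} first establishes
regularity and the Poho\v{z}aev identity for all solutions. It then takes
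groundstates of subcritical problems from \cite{LMZ}, studies the dependence of
their energies on the exponents, and passes to the limit in the equation. The
recent paper \cite{JLS} follows the same scheme for a related equation. We
work at the critical exponent itself and minimize directly in
\begin{equation}\label{c}
c=\inf_{u\in H^1(\R^N)\setminus\{0\}}M(u),\qquad M(u)=\max_{t\ge0}J(tu).
\end{equation}
Two observations keep the argument short.

(a) The energy of a minimizing sequence can be split along the whole ray at
once. Evaluating the resulting inequality \eqref{split} at two values of $t$
excludes both vanishing and partial loss of norm. In contrast with
\cite{Ao,VSX}, no approximate solutions are constructed, and no limit is taken
in an equation.

(b) If the Sobolev extremal is truncated by subtracting a constant, its
Dirichlet integral decreases, and its Euler--Lagrange equation bounds the loss
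in the critical term in one line, \eqref{loss}. This replaces the estimates of
double integrals and the separate expansions for $N=3$, $N=4$ and $N\ge5$ used
in \cite{LM}.

The underlying tools are classical. The level \eqref{c} and
Lemma \ref{ray} belong to Nehari's method \cite{SW}; for equation \eqref{eq}
this level appears in \cite{Ao,Ma,VSX}. Symmetrization was applied to the
Choquard equation by Lieb \cite{Lieb77}. Obtaining a minimizer from a strict
inequality and the Brezis--Lieb lemma is also his idea, see
\cite[Lemma 1.2]{BN}. Ao \cite{Ao} combines these two devices for an auxiliary
constrained problem, which however does not yield a groundstate. Inequality
\eqref{DBL} is a variant of the nonlocal Brezis--Lieb lemma of
\cite[Lemma 2.4]{MVS}. The truncation in (b) goes back to Aubin \cite{Aubin},
and for $p=\underline p$ we use the test functions of \cite{VSX,LM}.

Section 2 states the classical results that we quote. Section 3 studies the
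level $c$, and Section 4 deduces Theorems \ref{t1}--\ref{t3}. Section 5, on
which nothing else depends, proves Theorem \ref{t4}.

\smallskip

\textbf{Basic notations}: We write $\|\cdot\|_t$ for the norm of $L^t(\R^N)$
and $\|u\|^2=\|\nabla u\|_2^2+\|u\|_2^2$. The space $D^{1,2}(\R^N)$ consists of
the functions in $L^{2^*}(\R^N)$ with square integrable gradient. We put
$s=\frac{2N}{N+\alpha}$, so that $\underline ps=2$ and $\bar ps=2^*$. The
letter $C$ stands for positive constants that may change from line to line.

\section{Preliminaries}

The first lemma contains the sharp Hardy--Littlewood--Sobolev and Sobolev
inequalities \cite[Theorems 4.3 and 8.3]{LL}.

\begin{lemma}\label{sharp}
There are constants $C_\alpha,S>0$ such that
\[
\Bigl|\int_{\R^N}(I_\alpha\ast f)g\Bigr|\le C_\alpha\|f\|_s\|g\|_s,
\qquad S\|u\|_{2^*}^2\le\|\nabla u\|_2^2
\]
for $f,g\in L^s(\R^N)$ and $u\in D^{1,2}(\R^N)$, with equality for
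$f=g=(1+|x|^2)^{-\frac{N+\alpha}2}$ and $u=(1+|x|^2)^{-\frac{N-2}2}$.
\end{lemma}

In particular $D$ is a bounded quadratic form in $|u|^p\in L^s$, so it is of
class $C^1$ on $L^{ps}$. Next come the P\'olya--Szeg\H{o} and Riesz
rearrangement inequalities \cite[Lemma 7.17 and Theorem 3.7]{LL}, and the
compactness theorem of Strauss \cite{Strauss}.

\begin{lemma}\label{radial}
If $u\in H^1(\R^N)$, the symmetric decreasing rearrangement $u^*$ of $|u|$
satisfies $\|u^*\|\le\|u\|$, $D(u^*)\ge D(u)$ and $Q(u^*)=Q(u)$. The radial
functions in $H^1(\R^N)$ embed compactly into $L^t(\R^N)$ for $2<t<2^*$.
\end{lemma}

The last one combines a standard fact on weak convergence with the
Brezis--Lieb lemma \cite{BL}.

\begin{lemma}\label{BL}
Let $1<t<\infty$. If $\{f_n\}$ is bounded in $L^t(\R^N)$ and $f_n\to f$ a.e.,
then $f_n\rightharpoonup f$ in $L^t(\R^N)$ and
$\|f_n-f\|_t^t=\|f_n\|_t^t-\|f\|_t^t+o(1)$.
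\end{lemma}

\section{Properties of the level $c$}

We call the settings of Theorems \ref{t1}, \ref{t2} and \ref{t3} cases I, II
and III. In each of them
\[
J(u)=\frac12\|u\|^2-\frac1aA(u)-\frac\nu bB(u),
\]
where the critical term $A$ and the subcritical term $B$ are homogeneous of
degrees $a>2$ and $b>2$. The table identifies these terms and defines three
positive numbers $K,\theta,\sigma_0$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
 & A,\ a & B,\ b,\ \nu & K & \theta & \sigma_0\\ \hline
\mathrm{I} & D,\ 2\bar p & Q,\ q,\ \lambda & C_\alpha S^{-\bar p}
 & N-\frac{N-2}2q & \min\{2,N-2\}\\
\mathrm{II} & D,\ 2\underline p & Q,\ q,\ \lambda & C_\alpha
 & \frac N2(q-2) & 2\\
\mathrm{III} & Q,\ 2^* & D,\ 2p,\ \mu & S^{-2^*/2}
 & N+\alpha-(N-2)p & \min\{2,N-2\}
\end{array}
\]
Let $U$ and $V$ be the positive multiples of $(1+|x|^2)^{-\frac{N-2}2}$ and
$(1+|x|^2)^{-\frac N2}$ with $\|\nabla U\|_2=\|V\|_2=1$. By Lemma \ref{sharp},
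\begin{equation}\label{K}
\begin{aligned}
A(u)&\le K\|\nabla u\|_2^a, & A(U)&=K &&\text{in cases I and III},\\
A(u)&\le K\|u\|_2^a, & A(V)&=K &&\text{in case II}.
\end{aligned}
\end{equation}
The function
\[
h(t)=\frac{t^2}2-\frac Kat^a,\qquad t\ge0,
\]
increases strictly up to $t_*=K^{-1/(a-2)}$, where it takes its maximum
$c_*=h(t_*)>0$. We shall see that $c$ is attained if $c<c_*$, and then verify
this inequality.

\begin{lemma}\label{ray}
For $u\in H^1(\R^N)\setminus\{0\}$, the function $t\mapsto J(tu)$ has exactly
one critical point $t(u)>0$. It increases on $[0,t(u)]$ and decreases
afterwards. If $M(u)=c$, then $t(u)u$ is a groundstate.
\end{lemma}

\begin{proof}
For $t>0$, the expression
\[
\frac1t\frac{d}{dt}J(tu)=\|u\|^2-t^{a-2}A(u)-\nu t^{b-2}B(u)
\]
has negative $t$-derivative and runs from $\|u\|^2$ to $-\infty$. This gives
the first two assertions, and $t(u)$ is a $C^1$ function of $u$ by the implicit
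function theorem. Differentiating $M(u)=J(t(u)u)$ and using
$\langle J'(t(u)u),u\rangle=0$, we get $M'(u)=t(u)J'(t(u)u)$. Hence, if $u$
minimizes $M$, then $t(u)u$ is a solution with energy $c$. Any nontrivial
solution $v$ has $t(v)=1$, so $J(v)=M(v)\ge c$.
\end{proof}

\begin{lemma}\label{attained}
If $c<c_*$, then $M(u)=c$ for some nonnegative, radially symmetric and radially
nonincreasing $u\ne0$.
\end{lemma}

\begin{proof}
We have $M(u^*)\le M(u)$ by Lemma \ref{radial}, and $M$ is constant on rays. So
there are $u_n=u_n^*$ with $\|u_n\|=1$ and $M(u_n)\to c$. Along a subsequence,
$u_n\to u$ weakly in $H^1$, strongly in $L^t$ for $2<t<2^*$, and a.e. The limit
is nonnegative, radial and nonincreasing, and
\[
\|u_n-u\|\to\ell:=(1-\|u\|^2)^{1/2}.
\]

Put $g_n=u_n^p-u^p$. Lemma \ref{BL}, applied in $L^s$ and in $L^{ps}$, gives
$g_n\rightharpoonup0$ in $L^s$ and
\[
\|g_n\|_s^s=\|u_n\|_{ps}^{ps}-\|u\|_{ps}^{ps}+o(1)=\|u_n-u\|_{ps}^{ps}+o(1).
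\]
Therefore, by Lemma \ref{sharp},
\begin{equation}\label{DBL}
\begin{split}
D(u_n)-D(u)&=2\int_{\R^N}(I_\alpha\ast u^p)g_n+\int_{\R^N}(I_\alpha\ast g_n)g_n\\
&\le C_\alpha\|u_n-u\|_{ps}^{2p}+o(1).
\end{split}
\end{equation}
Also $Q(u_n)-Q(u)=\|u_n-u\|_q^q+o(1)$. In all three cases it follows that
$A(u_n)\le A(u)+K\ell^a+o(1)$ and $B(u_n)\le B(u)+o(1)$. Letting $n\to\infty$
in $M(u_n)\ge J(tu_n)$, we obtain
\begin{equation}\label{split}
c\ge J(tu)+h(t\ell)\qquad\text{for every }t\ge0.
\end{equation}

Suppose that $\ell>0$. For $t=t_*/\ell$, \eqref{split} gives
$J(tu)\le c-c_*<0$. Thus $u\ne0$ and, by Lemma \ref{ray}, $t(u)\ell<t_*$. For
$t=t(u)$, \eqref{split} then gives $c\ge M(u)+h(t(u)\ell)>M(u)$, contrary to
\eqref{c}. So $\ell=0$. This means that $\|u\|=1$, and \eqref{split} says that
$M(u)\le c$.
\end{proof}

\begin{lemma}\label{below}
The inequality $c<c_*$ holds for all sufficiently large $\nu$. If
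$\theta<\sigma_0$, it holds for all $\nu>0$.
\end{lemma}

\begin{proof}
Fix $w$ with $\|w\|=1$. Dropping the term $A$ from $J$ gives
$c\le(\frac12-\frac1b)(\nu B(w))^{-2/(b-2)}$. This proves the first assertion,
since $c_*$ does not depend on $\nu$.

Now fix $\nu>0$ and $\sigma\in(\theta,\sigma_0)$. We construct
$w_\epsilon\in H^1(\R^N)$, $0<\epsilon<1$, such that
\begin{equation}\label{test}
\|w_\epsilon\|^2\le1+C\epsilon^\sigma,\qquad
A(w_\epsilon)\ge K-C\epsilon^\sigma,\qquad
B(w_\epsilon)\ge C^{-1}\epsilon^\theta.
\end{equation}
In case II take $w_\epsilon(x)=\epsilon^{N/2}V(\epsilon x)$. The three
quantities are then $1+\epsilon^2\|\nabla V\|_2^2$, $K$ and
$\epsilon^\theta B(V)$.

In cases I and III, writing $U(r)$ for the value of $U$ on $|x|=r$, take
\[
W=\bigl(U-U(1/\epsilon)\bigr)_+,\qquad
w_\epsilon(x)=\epsilon^{-\frac{N-2}2}W(x/\epsilon).
\]
By scaling, $\|w_\epsilon\|^2=\|\nabla W\|_2^2+\epsilon^2\|W\|_2^2$,
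$A(w_\epsilon)=A(W)$ and $B(w_\epsilon)=\epsilon^\theta B(W)$. The third bound
in \eqref{test} follows from $W\ge(U-U(1))_+$. For the first, note that
$\|\nabla W\|_2\le1$ and, as $\sigma<2$,
\[
\epsilon^2\|W\|_2^2\le\epsilon^2\int_{|x|<1/\epsilon}U^2
\le\epsilon^\sigma\int_{\R^N}|x|^{\sigma-2}U^2.
\]
The last integral is finite because $0<\sigma<N-2$. For the second bound,
\eqref{K} shows that $U$ minimizes $K\|\nabla u\|_2^a-A(u)$ on
$D^{1,2}(\R^N)$, so
$\langle A'(U),\varphi\rangle=aK\int_{\R^N}\nabla U\cdot\nabla\varphi$ for
$\varphi\in D^{1,2}(\R^N)$. For fixed $\varphi\ge0$, the quantity
$\langle A'(v),\varphi\rangle$ increases with $v\ge0$. Since $0\le W\le U$, the
mean value theorem gives
\begin{equation}\label{loss}
K-A(W)\le\langle A'(U),U-W\rangle=aK\int_{|x|>1/\epsilon}|\nabla U|^2
\le C\epsilon^{N-2}.
\end{equation}
This proves \eqref{test}.

Suppose that $c\ge c_*$. Then \eqref{test} gives, for $t=t(w_\epsilon)$,
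\[
c_*\le J(tw_\epsilon)\le h(t)+C\epsilon^\sigma(t^2+t^a)-C^{-1}\epsilon^\theta t^b.
\]
For small $\epsilon$ the right side is at most $t^2-\frac K{2a}t^a$, so $t$
stays in a compact subset of $(0,\infty)$. As $h\le c_*$, we conclude that
$\epsilon^\theta\le C\epsilon^\sigma$ for all small $\epsilon$. This
contradicts $\theta<\sigma$.
\end{proof}

\section{Proofs of the main results}

\textbf{Proof of Theorems \ref{t1}--\ref{t3}.} By the table, the condition
$\theta<\sigma_0$ means

in case I, that $q>2$ if $N\ge4$, and $q>4$ if $N=3$;

in case II, that $q<2+\frac4N$;

in case III, that $p>1+\frac\alpha{N-2}$ if $N\ge4$, and $p>2+\alpha$ if $N=3$.

\noindent So Lemma \ref{below} gives $c<c_*$ under each hypothesis of the three
theorems. Lemmas \ref{attained} and \ref{ray} then provide a nonnegative,
radially symmetric and radially nonincreasing groundstate $u$.

If $u$ were not positive, it would have compact support, by monotonicity. Test
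\eqref{eq} with a function in $C_c^\infty(\R^N)$ that equals $e^{x_1}$ near
this support. The left side gives $\int_{\R^N}u\,(-\Delta+1)e^{x_1}=0$, while
the right side is positive. Hence $u>0$. \qed

\section{The doubly critical equation}

\textbf{Proof of Theorem \ref{t4}.} Here $p=\frac53$ and $q=6$. Replacing $u$
by $\mu^{3/4}u$ changes $(\mu,\lambda)$ into $(1,\lambda\mu^{-3})$. So let
$\mu=1$ and $0<\lambda\le1$, and let $u=u(r)$ be a positive nonincreasing
solution. Below, $C$ is independent of $u$ and $\lambda$, and integrals without
limits are taken over $(0,\infty)$ with respect to $dr$. By Newton's theorem,
$\phi=I_2\ast u^{5/3}$ is given by
\begin{equation}\label{newton}
\phi(r)=\frac1r\int_0^rt^2u^{5/3}\,dt+\int_r^\infty tu^{5/3}\,dt.
\end{equation}
Both $u$ and $\phi$ are continuous for $r>0$. Hence $v=ru$ is of class $C^2$
there, and
\begin{equation}\label{ode}
v''=(1-\phi u^{-1/3}-\lambda u^4)v,\qquad -(r\phi)''=ru^{5/3}.
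\end{equation}
By Hardy's inequality, $u,v,v'\in L^2(0,\infty)$. All boundary terms below have
the form $rF(r)$ with $F\in L^1(0,\infty)$, so they vanish along suitable
sequences $r\to0$ and $r\to\infty$.

\smallskip
\emph{Step 1: a Poho\v{z}aev identity.} The equation gives
\begin{multline*}
\Bigl[r^3\Bigl(\frac{u'^2-u^2}2+\frac35\phi u^{5/3}+\frac\lambda6u^6\Bigr)\Bigr]'\\
=r^2\Bigl(-\frac12u'^2-\frac32u^2+\frac95\phi u^{5/3}
+\frac35r\phi'u^{5/3}+\frac\lambda2u^6\Bigr).
\end{multline*}
By \eqref{newton} and Fubini's theorem,
$\int r^3\phi'u^{5/3}=-\frac12\int r^2\phi u^{5/3}$. Thus
\[
\int r^2(u'^2-\lambda u^6)+3\int r^2(u^2-\phi u^{5/3})=0.
\]
Testing \eqref{eq} with $u$ gives the same relation with $1$ in place of $3$,
so both integrals vanish. Since $v'^2=r^2u'^2+(ru^2)'$, we get
\begin{equation}\label{poh}
\int v'^2=\lambda\int r^2u^6.
\end{equation}

\emph{Step 2: pointwise bounds.} As $v>0$, Sturm's comparison theorem shows
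that $\phi u^{-1/3}+\lambda u^4-1\le4\pi^2r^{-2}$ at some point of $[r/2,r]$.
By \eqref{newton} and monotonicity, $\phi(t)\ge\frac13t^2u(t)^{5/3}$. Therefore
\[
\tfrac1{12}r^2u(r)^{4/3}+\lambda u(r)^4\le1+4\pi^2r^{-2}.
\]
Next, $v''\le v$, so $e^{-r}(v+v')$ is nonincreasing. It tends to $0$ along a
sequence $r\to\infty$, so it is nonnegative, and $e^rv$ is nondecreasing. With
$m=u(1)$, these facts give $m\le C$ and
\begin{align*}
u&\le em/r, & \lambda u^4&\le Cr^{-2} &&\text{for }r\le1,\\
u&\le m, & u&\le Cr^{-3/2} &&\text{for }r\ge1.
\end{align*}
In particular $v\le C$. Write $u^5=u^2u^3$, and estimate $u^2$ by the first
column and $u^3$ by the second. This yields
\begin{equation}\label{H}
H(r):=\lambda\int_r^\infty tu^5\,dt
\le C\lambda^{1/4}m^2\min\{r^{-3/2},r^{-5/2}\}.
\end{equation}
Moreover $r^2u^4$ is bounded, so Hardy's inequality gives
$\int H^2\le4\lambda^2\int r^4u^{10}<\infty$.

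\smallskip
\emph{Step 3: an integral bound.} Let $y=v'-H$. By \eqref{ode},
$y'=v-r\phi u^{2/3}\le v$. Direct differentiation shows that
\[
\Bigl[r\Bigl(2Hy+H^2+\frac\lambda3r^2u^6\Bigr)\Bigr]'
=v'^2-\lambda r^2u^6-y^2+2rHy'.
\]
Integrating, and using $y'\le v\le C$, \eqref{poh} and \eqref{H}, we obtain
\begin{equation}\label{y}
\int y^2\le2\int rHv\le C\lambda^{1/4}m^2.
\end{equation}

\emph{Step 4: conclusion.} Suppose that solutions $u_n$ exist for a sequence
$\lambda_n\to0$. We may assume that $m_n\to m_0\in[0,\infty)$. Put
$z_n=v_n/m_n$ and $\psi_n=m_n^{-1/3}\phi_n$. Then $z_n(1)=1$, and $z_n'\to0$ in
$L^2_{\mathrm{loc}}(0,\infty)$ by \eqref{H} and \eqref{y}. So $z_n\to1$ locally
uniformly on $(0,\infty)$. By \eqref{y} again,
\[
z_n-r^{1/3}z_n^{2/3}\psi_n=y_n'/m_n\to0
\]
in the sense of distributions on $(0,\infty)$. Since $\psi_n\ge0$, it follows
that $\psi_n$ is bounded in $L^1_{\mathrm{loc}}(0,\infty)$, and then that
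$\psi_n\to r^{-1/3}$ in the sense of distributions. The second equation in
\eqref{ode} reads $-(r\psi_n)''=m_n^{4/3}r^{-2/3}z_n^{5/3}$. Its limit is
\[
\tfrac29r^{-4/3}=m_0^{4/3}r^{-2/3}\qquad\text{for all }r>0,
\]
which is impossible. \qed

\end{document}
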